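\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\htt}{ht}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Integral Closures of Divisorial Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

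\begin{abstract}
An integral domain is divisorial if all its nonzero ideals are divisorial. A question going back to Heinzer (1968) asks whether the integral closure of such a domain is Pr\"ufer. In Section 3 we show that it need not be: every complete normal local domain of characteristic zero is the integral closure of a divisorial domain. The latter can be taken reflexive in the sense of Matlis and, in dimension two, coherent as well. Section 4 determines the Noetherian domains that occur as integral closures of divisorial, reflexive, or coherent divisorial domains, under a hypothesis on the quotient field that holds for every uncountable field of characteristic zero. Section 5 examines the class semigroups of the new domains.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $R$ be an integral domain with quotient field $K$ and integral closure $\overline R$. The isomorphy classes of nonzero fractional ideals of $R$ form the class semigroup $\cS(R)$, and the assignment $I\mapsto I^{-1}=(R:I)$ induces a map from $\cS(R)$ to itself. This map is an involution exactly when $I=(I^{-1})^{-1}$ for every nonzero ideal $I$. In that case $R$ is called a \emph{divisorial domain}.

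Conditions imposed on all ideal classes of $R$ tend to make $\overline R$ a Pr\"ufer domain. In 1994, Zanardo and Zannier \cite{ZZ} found this for integrally closed domains whose class semigroup is Clifford. The conclusion holds for every domain with Clifford class semigroup \cite{Ba2}, and Kabbaj and Mimouni \cite[Proposition 2.3]{KM}, whose paper is our starting point, showed that $\overline R$ is Bezout when $\cS(R)$ is Boolean.

For divisoriality the corresponding problem is older. By work of Bass \cite{Bass} and Matlis \cite{M}, the Noetherian divisorial domains are the Gorenstein domains of dimension at most one. In 1968, Heinzer \cite{H} proved that divisorial domains are $h$-local, and that the integrally closed ones are the $h$-local Pr\"ufer domains with finitely generated maximal ideals. His work left the following question:
\begin{quote}
\emph{Is the integral closure of a divisorial domain a Pr\"ufer domain?}
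\end{quote}
The answer is affirmative when $R$ is Noetherian, when $(R:\overline R)\neq 0$ (by the theory of $m$-canonical ideals \cite{HHP}), and when all overrings of $R$ are divisorial (see \cite{BS,O1}). Local divisorial domains were later characterized in \cite{Ba1} and \cite{GHP}, but as far as we know the question has remained open. It should be distinguished from the question of whether a one-dimensional coherent domain has Pr\"ufer integral closure, which was recently answered in the negative \cite{TVN}.

This paper answers Heinzer's question in the negative and identifies the condition that replaces the Pr\"ufer property when $\overline R$ is Noetherian. Recall that $R$ is \emph{reflexive} if every submodule of a free module of finite rank is reflexive; equivalently, $R$ is divisorial and $K/R$ is injective \cite{M}. The main result of Section 3 implies that ``\emph{every complete normal local domain of characteristic zero is the integral closure of a reflexive domain, which can be taken coherent in dimension two}.'' There are counterexamples to Heinzer's question in every characteristic and every finite dimension $d\geq 2$.

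Section 4 proves the converse statements. Let $A$ be an integrally closed Noetherian domain whose quotient field has enough derivations (Definition~\ref{def}); any uncountable field of characteristic zero qualifies. We show that ``\emph{$A$ is the integral closure of a divisorial (resp., reflexive) domain if and only if all proper quotients of $A$ are quasi-complete (resp., complete)},'' and that ``\emph{the divisorial domain can be chosen coherent if and only if, in addition, $\dim(A)\leq 2$}.'' Section 5 returns to class semigroups. The table records whether some familiar rings are integral closures of domains of each type; braces denote convergent power series.
\medskip

\begin{center}
\begin{tabular}{l|ccc}
 & divisorial & reflexive & coherent divisorial\\ \hline
$\C[[X,Y]]$ & yes & yes & yes\\
$\C[[X,Y,Z]]$ & yes & yes & no\\
$\C\{X,Y\}$ & yes & no & yes\\
$\C\{X,Y,Z\}$ & no & no & no\\
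$\C[X,Y]_{(X,Y)}$ & no & no & no
\end{tabular}
\end{center}
\medskip

Our domains are kernels of derivations from $A$ onto its minimal injective cogenerator. The use of derivations to cut out subrings is due to Ferrand and Raynaud \cite{FR} and was developed by Goodearl and Lenagan \cite{GL} and Olberding \cite{O2}. Lemmas~\ref{der} and \ref{ker} are versions of facts from Olberding's theory of twisted subrings. It is also known that the trivial extension of a complete local ring by the injective hull of its residue field is a self-injective cogenerator; the prototype is due to Osofsky \cite{Os}, and coherence of related trivial extensions is studied in \cite{AK}. The construction below joins these two ideas, so that every ring $R/cR$ with $c\neq0$ is an extension of this kind, not necessarily split.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Rings are commutative with identity, the domains $R$ and $A$ are not fields, and fractional ideals are nonzero. Local rings need not be Noetherian, but complete local rings are. We write $I_v=(I^{-1})^{-1}$. For a module $M$ and an ideal $\fa$, put $M[\fa]=\{x\in M:\fa x=0\}$. The annihilator of an ideal $I$ in its own ring is denoted $I^{\perp}$. A ring is a \emph{dual ring} if $I^{\perp\perp}=I$ for each of its ideals \cite{HN}.

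The first lemma, which is essentially known, expresses the properties of interest in terms of the rings $R/cR$.

\begin{lemma}\label{quot}
Let $R$ be a domain with quotient field $K$, and let $c$ range over the nonzero elements of $R$.\\
1) $R$ is divisorial if and only if each $R/cR$ is a dual ring.\\
2) If each $R/cR$ is self-injective, then $K/R$ is an injective $R$-module.\\
3) If $R$ is divisorial and, in each $R/cR$, annihilators of finitely generated ideals are finitely generated, then $R$ is coherent.
\end{lemma}

\begin{proof}
1) Let $I$ be an ideal of $R$ containing $c$. Then $cR\subseteq cI^{-1}\subseteq R$ and
\begin{equation}\label{perp}
(I/cR)^{\perp}=cI^{-1}/cR .
\end{equation}
Applying this twice gives $(I/cR)^{\perp\perp}=I_v/cR$, and the assertion follows.

2) Let $g:I\to K/R$ be a homomorphism from a nonzero ideal, and let $0\neq c\in I$. Choose $\xi\in K/R$ with $c\xi=g(c)$. After subtracting the map $x\mapsto x\xi$, we may assume $g(c)=0$. Then $g$ induces a map from $I/cR$ to $(K/R)[c]\cong R/cR$, and this map extends to $R/cR$. Baer's criterion applies.

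3) By \eqref{perp}, the inverse of a finitely generated fractional ideal is finitely generated. If $I$ and $J$ are nonzero finitely generated ideals, then so is $I\cap J=(I^{-1}+J^{-1})^{-1}$. For a domain this is equivalent to coherence \cite{Ch}.
\end{proof}

The first part of the next lemma is a form of the AB5$^*$ condition, whose role in divisoriality was brought out in \cite{BS,Ba1}.

\begin{lemma}\label{ab5}
Let $R$ be a divisorial domain and $S$ an overring that is a finite $R$-module. Let $I_1\supseteq I_2\supseteq\cdots$ be fractional ideals of $S$ with $I:=\bigcap_n I_n\neq0$.\\
1) $\bigcap_n(I_n+J)=I+J$ for every fractional ideal $J$ of $S$.\\
2) $M/\fm M$ is finite-dimensional over $S/\fm$ for every fractional ideal $M$ and every maximal ideal $\fm$ of $S$.\\
3) Suppose that $R$ is reflexive, and let $s_n\in K$ satisfy $s_{n+1}-s_n\in I_n$ for all $n$. Then some $s\in K$ satisfies $s-s_n\in I_n$ for all $n$.
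\end{lemma}

\begin{proof}
Fractional ideals of $S$ are fractional ideals of $R$, and all inverses are taken with respect to $R$.

1) The union $\bigcup_n I_n^{-1}$ lies in $I^{-1}$ and has inverse $I$, so it equals $I^{-1}$. Hence
\[(I+J)^{-1}=\bigcup_n(I_n^{-1}\cap J^{-1})=\bigcup_n(I_n+J)^{-1}.\]
Now take inverses.

2) Suppose $x_1,x_2,\ldots\in M$ are linearly independent modulo $\fm M$. Put $M_n=\fm M+\sum_{i\geq n}Sx_i$ and $J=\fm M+\sum_i S(x_i-x_1)$. Then $\bigcap_n M_n=\fm M\subseteq J$ and $x_1\in M_n+J$ for all $n$, while $x_1\notin J$. This contradicts (1).

3) Define $g:I^{-1}\to K/R$ by $g(z)=s_nz+R$ for $z\in I_n^{-1}$; this does not depend on $n$. Let $0\neq c\in I$. Since $K/R$ is injective, $g$ extends to the free module $c^{-1}R\supseteq I^{-1}$. So there is $s\in K$ with $g(z)=sz+R$ for all $z$. Then $(s-s_n)I_n^{-1}\subseteq R$, that is, $s-s_n\in (I_n)_v=I_n$.
\end{proof}

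For a Noetherian ring $B$, let $E_B$ be the direct sum of the injective hulls of the modules $B/\fn$, $\fn\in\Max(B)$. It is an injective $B$-module. If $B$ is semilocal, $\widehat B$ denotes its completion at the Jacobson radical. A Noetherian ring $B$ is called \emph{complete} if it is semilocal and $B=\widehat B$, and \emph{quasi-complete} if it is semilocal and every ideal of $\widehat B$ is generated by elements of $B$ (cf.\ \cite{An}). A quasi-complete domain is local, since a nontrivial idempotent of $\widehat B$ would yield a nonzero proper idempotent ideal of $B$.

For semilocal $B$, Matlis duality says that $E_B$ is Artinian, that $\End(E_B)=\widehat B$, and that $H\mapsto E_B[H]$ is a bijection from the ideals of $\widehat B$ to the $B$-submodules of $E_B$. We shall use the following consequence.
\begin{itemize}
\item[(M)] If $B$ is quasi-complete, then $\fb\mapsto E_B[\fb]$ and $N\mapsto\Ann_B(N)$ are mutually inverse, order-reversing bijections between the ideals of $B$ and the submodules of $E_B$. In particular, $E_B$ is faithful and $\fb E_B=E_B[\fb^\perp]$.
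\end{itemize}

Below, $\Omega_B$ is the module of K\"ahler differentials of $B$ over $\Z$.

\begin{definition}\label{def}
A Noetherian domain $A$ is \emph{residually quasi-complete} (resp., \emph{residually complete}) if $A/\fa$ is quasi-complete (resp., complete) for every nonzero proper ideal $\fa$. An infinite field $K$ \emph{has enough derivations} if $\dim_K\Omega_K=|K|$.
\end{definition}

Complete local domains are residually complete. In characteristic zero, $\dim_K\Omega_K$ is the transcendence degree of $K$ over $\Q$. So $K$ has enough derivations exactly when this degree is infinite, and in particular whenever $K$ is uncountable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divisorial domains with prescribed integral closure}

This section is devoted to the following existence theorem.

\begin{theorem}\label{main}
Let $A$ be a residually quasi-complete Noetherian domain whose quotient field $K$ has enough derivations. Then $A$ is an integral overring of a divisorial domain $R$ with the following properties:\\
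1) If $A$ is residually complete, then $R$ is reflexive.\\
2) If $A$ is integrally closed and $\dim(A)\leq2$, then $R$ is coherent.
\end{theorem}

The proof rests on three lemmas. The first supplies the dual rings.

\begin{lemma}\label{dual}
Let $\Lambda$ be a ring and $J$ an ideal with $J^2=0$. Assume that $B:=\Lambda/J$ is a quasi-complete Noetherian ring and that $J\cong E_B$ as $B$-modules.\\
1) $\Lambda$ is a dual ring.\\
2) If $B$ is complete, then $\Lambda$ is self-injective.\\
3) If $B_\fp$ is a dual ring for each nonmaximal prime $\fp$ of $B$, then $I^\perp$ is finitely generated for each finitely generated ideal $I$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\pi:\Lambda\to B$ be the canonical map. Since $J$ is a faithful $B$-module, $J^\perp=J$. Fix an ideal $I$ of $\Lambda$.

\emph{Claim: every $\Lambda$-linear map $g:I\to\Lambda$ vanishing on $I\cap J$ is multiplication by an element of $J$.} Indeed, $Jg(I)=g(JI)=0$, so $g(I)\subseteq J$. Thus $g$ induces a $B$-linear map from the ideal $\pi(I)\cong I/(I\cap J)$ of $B$ to $J$. This map extends to $B$ because $J$ is injective over $B$, and the claim follows.

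1) We show that
\begin{equation}\label{two}
I^\perp\cap J=J[\pi(I)]\qquad\text{and}\qquad \pi(I^\perp)=\Ann_B(I\cap J).
\end{equation}
The first equality and the inclusion $\subseteq$ in the second are clear. Let $b\in\Lambda$ annihilate $I\cap J$. By the claim, multiplication by $b$ agrees on $I$ with multiplication by some $e\in J$. Then $b-e\in I^\perp$ and $\pi(b-e)=\pi(b)$. This proves \eqref{two}. Applying \eqref{two} to both $I^\perp$ and $I$, and using (M), we get
\[I^{\perp\perp}\cap J=J[\Ann_B(I\cap J)]=I\cap J,\qquad
\pi(I^{\perp\perp})=\Ann_B(J[\pi(I)])=\pi(I).\]
Since $I\subseteq I^{\perp\perp}$, the two ideals are equal.

2) Let $g:I\to\Lambda$ be $\Lambda$-linear. Then $g(I\cap J)\subseteq J^\perp=J$. The restriction of $g$ to $I\cap J$ extends to an endomorphism of the injective $B$-module $J$. As $\End(J)=B$, this endomorphism is multiplication by some $b\in\Lambda$. By the claim, $x\mapsto g(x)-bx$ is multiplication by an element of $J$. Hence $g$ extends to $\Lambda$.

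3) Suppose $I$ is finitely generated. Put $\fa=\pi(I)$ and $\fb=\Ann_B(I\cap J)$. The module $(I\cap J)/\fa J$ is Artinian and lies in the finitely generated $B$-module $I/JI$, so it has finite length. By (M), $\fb\subseteq\fa^\perp$ and $\fa^\perp/\fb$ has finite length. For a nonmaximal prime $\fp$ we therefore have $\fb_\fp=(\fa_\fp)^\perp$, whence $(\fb^\perp)_\fp=(\fa_\fp)^{\perp\perp}=\fa_\fp$. Thus $\fb^\perp/\fa$ has finite length. By (M) and \eqref{two}, so does
\[J[\fa]/J[\fb^\perp]=(I^\perp\cap J)/\fb J.\]
Choose finitely many elements of $I^\perp$ whose images generate $\pi(I^\perp)=\fb$. The ideal they generate contains $\fb J$. Together with finitely many elements of $I^\perp\cap J$, they generate $I^\perp$.
\end{proof}

Call a derivation $D:A\to E_A$ \emph{dense} if, for each nonzero ideal $\fa$ of $A$ and each $e\in E_A$, there is a nonzero $a\in\fa$ with $D(a)=e$.

\begin{lemma}\label{der}
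Let $A$ be a Noetherian domain whose quotient field $K$ has enough derivations. Then there is a dense derivation $D:A\to E_A$.
\end{lemma}

\begin{proof}
Let $\kappa=|A|=|K|$, an infinite cardinal. The ring $A$ has at most $\kappa$ maximal ideals, and the injective hull of each simple module is a countable union of modules of finite length. So $|E_A|\leq\kappa$, and we may list the elements of $(A\setminus\{0\})\times E_A$ as $(c_\alpha,e_\alpha)$, $\alpha<\kappa$.

The ideal $c_\alpha A$ generates $K$ as a field, so the differentials of its elements span $\Omega_K$, which has dimension $\kappa$. By transfinite recursion, choose $a_\alpha\in c_\alpha A$ such that $da_\alpha$ is not in the $K$-span of the $da_\beta$ with $\beta<\alpha$. Then $a_\alpha\neq0$, and the $da_\alpha$ form a basis of a free submodule of $\Omega_A$. Since $E_A$ is injective, some $A$-linear map $\lambda:\Omega_A\to E_A$ sends $da_\alpha$ to $e_\alpha$ for all $\alpha$. Take $D=\lambda\circ d$.
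\end{proof}

\begin{lemma}\label{ker}
Let $A$ be a Noetherian domain, $D:A\to E_A$ a dense derivation, and $R$ the subring $\ker D$.\\
1) $A=R+\fa$ and $R\cap\fa\neq0$ for every nonzero ideal $\fa$ of $A$.\\
2) $A$ is an integral overring of $R$.\\
3) Let $c$ be a nonzero nonunit of $R$, and put $\Lambda=R/cR$, $J=(cA\cap R)/cR$ and $B=A/cA$. Then $\Lambda/J=B$, $J^2=0$, and $J\cong E_B$ as $B$-modules.
\end{lemma}

\begin{proof}
Note that $D$ is $R$-linear.

1) Given $a\in A$, choose $b\in\fa$ with $D(b)=D(a)$; then $a-b\in R$. For the second assertion, take $e=0$ in the definition of density.

2) Let $a\in A$. Since $A$ is not a field, $E_A$ is a torsion module, so $\fa:=\Ann_A(D(a))$ is nonzero. For $0\neq r\in R\cap\fa$ we have $D(ra)=rD(a)=0$, so $a\in\qf(R)$. Next write $a=r'+b$ with $r'\in R$ and $b\in\fa$. Then $D(b^2)=2bD(a)=0$. Thus $(a-r')^2\in R$, and $a$ is integral over $R$.

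3) We have $\Lambda/J=B$ by (1). For $a\in A$, the element $ca$ lies in $R$ if and only if $cD(a)=0$, and it lies in $cR$ if and only if $D(a)=0$. As $D$ is surjective, $ca\mapsto D(a)$ induces an $R$-linear isomorphism $J\to E_A[c]\cong E_B$. The target is annihilated by $cA\cap R$, so $J^2=0$. The isomorphism is $B$-linear because $R\to B$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $D$ by Lemma~\ref{der} and put $R=\ker D$. By Lemma~\ref{ker}, $A$ is an integral overring of $R$, and Lemma~\ref{dual} applies to $R/cR$, with $B=A/cA$, for every nonzero nonunit $c$ of $R$. So each $R/cR$ is a dual ring, and $R$ is divisorial by Lemma~\ref{quot}(1).

If $A$ is residually complete, then Lemma~\ref{dual}(2) and Lemma~\ref{quot}(2) show that $K/R$ is injective. Hence $R$ is reflexive.

Finally, suppose that $A$ is integrally closed and $\dim(A)\leq 2$. A nonmaximal prime $\fp$ of $B=A/cA$ comes from a height-one prime of $A$. So $B_\fp$ is a proper quotient of a DVR, and is therefore a dual ring. By Lemma~\ref{dual}(3) and Lemma~\ref{quot}(3), $R$ is coherent.
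\end{proof}

A complete local domain of positive dimension is uncountable, so the theorem yields the following.

\begin{corollary}\label{complete}
Every complete normal local domain $A$ of characteristic zero is the integral closure of a reflexive local domain $R$. If $\dim(A)=2$, then $R$ can also be taken coherent.
\end{corollary}

Since a Noetherian Pr\"ufer domain has dimension at most one, this answers Heinzer's question. The characteristic plays no role, as the next example shows.

\begin{example}\label{series}
Let $d\geq2$ and $A=k[[X_1,\ldots,X_d]]$, where either $k$ has characteristic zero, or $k$ is generated over $\F_p$ by $2^{\aleph_0}$ indeterminates $t_i$. In the second case $|A|=2^{\aleph_0}$, and the derivations $\partial/\partial t_i$, applied to coefficients, show that the $dt_i$ are linearly independent in $\Omega_K$. So $K$ has enough derivations in both cases. By Theorem~\ref{main}, there is a local domain $R$ such that:\\
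1) $R$ is divisorial, and even reflexive;\\
2) $\dim(R)=d$ and $\overline R=k[[X_1,\ldots,X_d]]$, which is neither Pr\"ufer nor divisorial;\\
3) $R$ is coherent if $d=2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Noetherian integral closures}

We now show that the conditions imposed on $A$ in Theorem~\ref{main} are necessary, however the divisorial domain is constructed.

\begin{theorem}\label{class}
Let $A$ be an integrally closed Noetherian domain whose quotient field $K$ has enough derivations.\\
1) $A$ is the integral closure of a divisorial domain if and only if $A$ is residually quasi-complete.\\
2) $A$ is the integral closure of a reflexive domain if and only if $A$ is residually complete.\\
3) $A$ is the integral closure of a coherent divisorial domain if and only if $A$ is residually quasi-complete and $\dim(A)\leq2$.

The three ``only if'' assertions hold with no hypothesis on $K$.
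\end{theorem}

In general $\overline R$ is not a fractional ideal of $R$, so Lemma~\ref{ab5} does not apply to it. The next lemma approximates it by finite overrings.

\begin{lemma}\label{approx}
Let $R$ be a divisorial domain such that $A:=\overline R$ is Noetherian, and let $\fn_1,\ldots,\fn_r$ be maximal ideals of $A$. There is a ring $S$ between $R$ and $A$, finite over $R$, such that $\fn_i=(\fn_i\cap S)A$ and $A=S+\fn_i$ for all $i$.
\end{lemma}

\begin{proof}
Both conditions persist when $S$ is enlarged, so it suffices to treat one maximal ideal $\fn$. Let $S$ be obtained from $R$ by adjoining a finite set of generators of $\fn$, and put $\fm=\fn\cap S$. Then $\fn=\fm A$. It is enough to show that $A/\fn$ is finite over $S/\fm$, for we can then adjoin lifts of a basis.

By Lemma~\ref{ab5}(2), $\fm/\fm^2$ is finite-dimensional, so $\bigoplus_n\fm^n/\fm^{n+1}$ is a finitely generated algebra over $S/\fm$. Hence $\widehat S:=\varprojlim S/\fm^n$ is a complete Noetherian local ring. Let $A'$ be the quotient of the completion of $A_\fn$ by a minimal prime. That prime contracts to zero in $A$ by flatness, so $A\subseteq A'$. Let $C$ be the image of the natural map $\widehat S\to A'$. It is a complete local domain that contains $S$ and has residue field $S/\fm$.

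Inside $\qf(A')$ we have $A\subseteq\qf(S)\subseteq\qf(C)$, and $A$ is integral over $S$. So $A\subseteq\overline C$. The integral closure of a complete local domain is a finite module over it \cite[(32.1)]{N}. A maximal ideal of $\overline C$ therefore has residue field finite over $S/\fm$. It contains $\fm A=\fn$, so $A/\fn$ embeds in this residue field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
The ``if'' assertions follow from Theorem~\ref{main}. For the converses, let $R$ be a divisorial domain with $\overline R=A$.

1) Let $\fa$ be a nonzero proper ideal of $A$ and put $B=A/\fa$. The ideal $\fa\cap R$ is nonzero, so it lies in only finitely many maximal ideals $\fm$ of $R$ \cite{H}. Each ring $A/\fm A$ is Noetherian of dimension zero. Hence only finitely many maximal ideals $\fn_1,\ldots,\fn_r$ of $A$ contain $\fa$, and $B$ is semilocal.

Choose $S$ as in Lemma~\ref{approx}. The maximal ideals $\fm_i=\fn_i\cap S$ are distinct, since $\fm_iA=\fn_i$. Put $\fj=\fm_1\cdots\fm_r$. Then $\fj B$ is the Jacobson radical of $B$, and $A=S+\fj A$ by the Chinese remainder theorem. By iteration, $A=S+\fj^nA$ for all $n$. Thus the natural map $\varphi:S\to\widehat B$ satisfies
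\begin{equation}\label{dense}
\widehat B=\varphi(S)+\fj^n\widehat B\qquad(n\geq1).
\end{equation}

Let $H$ be an ideal of $\widehat B$. Put $I=\varphi^{-1}(H)$ and $I_n=\varphi^{-1}(H+\fj^n\widehat B)$. Ideals of $\widehat B$ are closed, so $\bigcap_nI_n=I$. Moreover $I\supseteq\fa\cap S\neq0$. Fix $m\geq1$. By Lemma~\ref{ab5}(1),
\[\bigcap_n(I_n+\fj^m)=I+\fj^m .\]
The ring $S/\fj^m$ has finite length by Lemma~\ref{ab5}(2). Hence $I_n\subseteq I+\fj^m$ for some $n\geq m$. Using \eqref{dense}, we obtain
\[H\subseteq\varphi(I_n)+\fj^n\widehat B\subseteq I\widehat B+\fj^m\widehat B.\]
As $m$ is arbitrary, $H=I\widehat B$. So $B$ is quasi-complete.

2) Suppose that $R$ is reflexive, and keep the above notation with $H=0$. Let $\beta\in\widehat B$. By \eqref{dense}, there are $s_n\in S$ with $\varphi(s_n)-\beta\in\fj^n\widehat B$. Then $s_{n+1}-s_n\in I_n$. Lemma~\ref{ab5}(3) provides $s$ with $s-s_n\in I_n$ for all $n$. Thus $s\in S$ and $\varphi(s)=\beta$. It follows that $B=\widehat B$.

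3) Suppose that $R$ is coherent and that $A$ has a maximal ideal $\fn$ of height at least $3$. Choose a nonzero prime $Q\subseteq\fn$ with $\htt(\fn/Q)=2$. By (1), the domain $A/Q$ is quasi-complete, hence local. So there are infinitely many primes $P$ with $Q\subsetneq P\subsetneq\fn$, and each satisfies $\dim(R/(P\cap R))=\dim(A/P)=1$. Only finitely many primes of $A$ lie over a given prime $\fp$ of $R$, since they are minimal over $\fp A$. We thus obtain pairwise incomparable primes $\fp_1,\fp_2,\ldots$ of $R$, all contained in $\fm:=\fn\cap R$ and all containing a fixed nonzero $c\in Q\cap R$.

Choose a finitely generated ideal $\fa_i$ of $R$ with $c\in\fa_i\subseteq\fp_i$ and $\fa_iA=\fp_iA$. By lying-over, $\fa_i$ has radical $\fp_i$. By coherence, $\fa_i^{-1}$ is finitely generated. If it were contained in $R_{\fp_i}$, then some element of $R\setminus\fp_i$ would lie in $(\fa_i)_v=\fa_i$, which is impossible. So we may choose $x_i\in\fa_i^{-1}\setminus R_{\fp_i}$. For $j\neq i$ we have $\fa_j\not\subseteq\fp_i$, and hence $x_j\in R_{\fp_i}$.

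The module $M=\sum_iRx_i$ lies in $c^{-1}R$, so it is a fractional ideal. By Lemma~\ref{ab5}(2), the $x_i$ are linearly dependent modulo $\fm M$. This gives an index $i$ and an element $r\in R\setminus\fm$ with
\[rx_i\in\sum_{j\neq i}Rx_j\subseteq R_{\fp_i}.\]
Since $r\notin\fp_i$, we get $x_i\in R_{\fp_i}$, a contradiction.
\end{proof}

In characteristic zero, the hypothesis on $K$ can often be omitted.

\begin{corollary}\label{zero}
Let $A$ be an integrally closed Noetherian domain of characteristic zero.\\
1) $A$ is the integral closure of a reflexive domain if and only if it is residually complete.\\
2) If $\dim(A)\geq3$, then $A$ is the integral closure of a divisorial domain if and only if it is residually quasi-complete.
\end{corollary}

\begin{proof}
Dedekind domains are reflexive, so we may assume $\dim(A)\geq2$. By Theorem~\ref{class}, it suffices to show that each of the stated conditions makes $A$ uncountable. In (1), some quotient of $A$ is a complete local domain of positive dimension. In (2), some quotient $B$ of $A$ is a quasi-complete local domain of dimension two. The maximal ideal of $\widehat B$ is the union of the nonmaximal primes, so these are uncountable in number by countable prime avoidance \cite{SV}. They are all extended from $B$, whereas a countable Noetherian ring has only countably many ideals.
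\end{proof}

In dimension two, the completeness in Corollary~\ref{complete} can be weakened considerably if one does not ask for reflexivity.

\begin{corollary}\label{hensel}
A two-dimensional excellent Henselian normal local domain $A$ is residually quasi-complete. If its quotient field has enough derivations, then $A$ is the integral closure of a coherent divisorial domain.
\end{corollary}

\begin{proof}
The completion of an excellent Henselian local domain is a domain \cite[(18.9.2)]{EGA}. So $P\widehat A$ is prime for every prime $P$ of $A$. Let $H$ be a proper ideal of $\widehat A$ with $H\cap A\neq0$; we must show that $H$ is extended from $A$. Extension to $\widehat A$ commutes with finite intersections, so we may assume that $H$ is primary. Ideals primary to the maximal ideal are extended. Otherwise the radical of $H$ has height one, and so it equals $P\widehat A$, where $P$ is its contraction to $A$. The localization of $\widehat A$ at $P\widehat A$ is a DVR with the same uniformizer as $A_P$. Each $P^{(n)}\widehat A$ is $P\widehat A$-primary by flatness. Hence $H=P^{(n)}\widehat A$ for some $n$. The last assertion follows from Theorem~\ref{main}.
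\end{proof}

\begin{example}
The first two rows of the table in the introduction follow from Theorem~\ref{class}. The other rows are obtained as follows.

1) Corollary~\ref{hensel} applies to $\C\{X,Y\}$. This ring is not the integral closure of a reflexive domain, since its quotient $\C\{X\}$ is not complete.

2) Let $g\in X\C[[X]]$ be divergent. By the implicit function theorem, the ideal $(Y-g)$ of $\C[[X,Y]]$ has no convergent generator. So $\C\{X,Y\}$ is not quasi-complete, and $\C\{X,Y,Z\}$ is not the integral closure of a divisorial domain.

3) The domain $\C[X,Y]_{(X,Y)}/(Y^2-X^2-X^3)$ is not quasi-complete, because the two minimal primes of its completion contract to zero. So $\C[X,Y]_{(X,Y)}$ is not the integral closure of a divisorial domain.
\end{example}

\begin{example}
Let $k$ be generated over a prime field by countably many indeterminates $t_1,t_2,\ldots$, and let $A$ be the Henselization of $k[X,Y]_{(X,Y)}$. Its quotient field $K$ is countable and separable algebraic over $k(X,Y)$, so $\Omega_K$ has the basis $dX,dY,dt_1,dt_2,\ldots$. By Corollary~\ref{hensel}, there are countable coherent counterexamples to Heinzer's question in every characteristic.
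\end{example}

The next example shows that the hypothesis on $K$ cannot be dropped from Theorem~\ref{class}.

\begin{example}
Let $A$ be the Henselization of $\Q[X,Y]_{(X,Y)}$, which is residually quasi-complete by Corollary~\ref{hensel}. Let $R$ be any domain with $\overline R=A$. Then $R$ is local and contains $\Q$. Since $A$ is local and integral over $R$, the Henselization $R^h$ satisfies $R^h\otimes_RA=A^h=A$. So $R^h$ is a faithfully flat overring of $R$, that is, $R^h=R$.

By prime avoidance, $R$ contains a system of parameters $u,v$ of $A$. It therefore contains the image $C$ of the Henselization of $\Q[u,v]_{(u,v)}$. Now $A$ is the Henselization of a finitely generated $\Q[u,v]$-algebra at a closed point that is isolated in its fiber. By Zariski's main theorem, $A$ is finite over $C$. Hence $R$ is a two-dimensional Noetherian domain, and it is not divisorial.
\end{example}

Our results do not decide whether $\F_p[[X,Y]]$, whose quotient field also lacks enough derivations, is the integral closure of a divisorial domain.

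%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Class semigroups}

For the domains of Section 3, inversion is an involution of $\cS(R)$. The last result shows how far $\cS(R)$ nevertheless is from being a Clifford semigroup. Recall that an element $x$ of a commutative semigroup is \emph{regular} if $x=x^2y$ for some $y$, and that the semigroup is Clifford if all its elements are regular.

\begin{proposition}
Let $(A,\fn)$ be a complete normal local domain with $\dim(A)\geq2$, and let $(R,\fm)$ be the kernel of a dense derivation $D:A\to E_A$.\\
1) Extension of ideals induces a surjective homomorphism $\cS(R)\to\cS(A)$.\\
2) No positive power of the class of $\fm$ is regular in $\cS(R)$.\\
3) The map sending $\fa$ to the class of $D^{-1}(E_A[\fa])$ is an isomorphism from the nonzero ideals of $A$, under intersection, onto the idempotents of $\cS(R)$.
\end{proposition}

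\begin{proof}
1) Let $\fa$ be a nonzero ideal of $A$. From $A=R+\fa\fn$ we get $\fa=(\fa\cap R)+\fa\fn$. So $\fa=(\fa\cap R)A$ by Nakayama's lemma.

2) If the class of $\fm^n$ were regular, then $\fn^n=\fn^{2n}L$ for some fractional ideal $L$ of $A$. Then $\fn^nL\subseteq(\fn^n:\fn^n)=A$, and Nakayama's lemma gives $\fn^nL=A$. Thus $\fn$ would be invertible, contrary to $\dim(A)\geq2$.

3) An idempotent class contains a fractional ideal $L$ with $L^2=L$. The same argument gives $LA=A$, so $L$ lies in $A$ and contains a unit $u$ of $A$. Since $u^{-1}$ is integral over $R$, we have $1\in uR[u]\subseteq L$. Thus $L$ is a ring between $R$ and $A$. It is determined by its class, because $L=(L:L)$. So the idempotents correspond to the rings $L$ with $R\subseteq L\subseteq A$ and $(R:L)\neq0$.

For $e\in E_A$ we have $A=R+\Ann_A(e)$, so $Re=Ae$. Since $D$ identifies $A/R$ with $E_A$, the $R$-modules between $R$ and $A$ are the sets $D^{-1}(N)$, where $N$ is an $A$-submodule of $E_A$. By the Leibniz rule they are all rings, and therefore $D^{-1}(N)D^{-1}(N')=D^{-1}(N+N')$. By (M), $N=E_A[\fa]$ for a unique ideal $\fa$. The conductor $(R:D^{-1}(N))$ equals $R\cap\fa$, which is nonzero exactly when $\fa$ is. Finally, (M) gives $E_A[\fa]+E_A[\fb]=E_A[\fa\cap\fb]$.
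\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AK} K. Adarbeh and S. Kabbaj, Matlis' semi-regularity in trivial ring extensions of integral domains, Colloq. Math. 150 (2017), 229--241.

\bibitem{An} D. D. Anderson, Quasi-complete semilocal rings and modules, in: Commutative Algebra (M. Fontana, S. Frisch and S. Glaz, eds.), Springer, New York, 2014, 25--37.

\bibitem{Bass} H. Bass, On the ubiquity of Gorenstein rings, Math. Z. 82 (1963), 8--28.

\bibitem{Ba1} S. Bazzoni, Divisorial domains, Forum Math. 12 (2000), 397--419.

\bibitem{Ba2} S. Bazzoni, Clifford regular domains, J. Algebra 238 (2001), 703--722.

\bibitem{BS} S. Bazzoni and L. Salce, Warfield domains, J. Algebra 185 (1996), 836--868.

\bibitem{Ch} S. U. Chase, Direct products of modules, Trans. Amer. Math. Soc. 97 (1960), 457--473.

\bibitem{FR} D. Ferrand and M. Raynaud, Fibres formelles d'un anneau local noeth\'erien, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 295--311.

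\bibitem{GHP} S. Gabelli, E. Houston and G. Picozza, $w$-Divisoriality in polynomial rings, Comm. Algebra 37 (2009), 1117--1127.

\bibitem{GL} K. R. Goodearl and T. H. Lenagan, Constructing bad Noetherian local domains using derivations, J. Algebra 123 (1989), 478--495.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie, Publ. Math. IH\'ES 32 (1967).

\bibitem{HN} C. R. Hajarnavis and N. C. Norton, On dual rings and their modules, J. Algebra 93 (1985), 253--266.

\bibitem{H} W. Heinzer, Integral domains in which each non-zero ideal is divisorial, Mathematika 15 (1968), 164--170.

\bibitem{HHP} W. Heinzer, J. Huckaba and I. Papick, $m$-Canonical ideals in integral domains, Comm. Algebra 26 (1998), 3021--3043.

\bibitem{KM} S. Kabbaj and A. Mimouni, Class semigroups of integral domains, J. Algebra 264 (2003), 620--640.

\bibitem{M} E. Matlis, Reflexive domains, J. Algebra 8 (1968), 1--33.

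\bibitem{N} M. Nagata, Local Rings, Interscience, New York, 1962.

\bibitem{O1} B. Olberding, Stability, duality, 2-generated ideals and a canonical decomposition of modules, Rend. Sem. Mat. Univ. Padova 106 (2001), 261--290.

\bibitem{O2} B. Olberding, A counterpart to Nagata idealization, J. Algebra 365 (2012), 199--221.

\bibitem{Os} B. L. Osofsky, A generalization of quasi-Frobenius rings, J. Algebra 4 (1966), 373--387.

\bibitem{SV} R. Y. Sharp and P. V\'amos, Baire's category theorem and prime avoidance in complete local rings, Arch. Math. 44 (1985), 243--248.

\bibitem{TVN} V.-H. Tran, T. N. Vo and T. M. Nguyen, A one-dimensional coherent domain with non-Pr\"ufer integral closure, arXiv:2609.21013.

\bibitem{ZZ} P. Zanardo and U. Zannier, The class semigroup of orders in number fields, Math. Proc. Cambridge Philos. Soc. 115 (1994), 379--391.

\end{thebibliography}

\end{document}
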